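\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of Linde's bound for the ground state energy of a Schr\"odinger operator on a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\lambda_\Gamma$ be the ground state energy of $-\mathrm{d}^2/\mathrm{d}s^2+\kappa^2$ on a smooth, strictly convex loop $\Gamma$ in the plane with length $2\pi$ and curvature $\kappa$. Linde bounded $\lambda_\Gamma$ from below by an explicit constant close to $0.8246$. We give a half-page proof of the stronger estimate $\lambda_\Gamma\ge\frac{11}{12}\cdot\frac{13}{14}>0.85$. It consists of one change of variable in Wirtinger's inequality, followed by an integration over an angle.
\end{abstract}

%==========================================
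\section{Introduction}
%==========================================

To a closed curve $\Gamma$ of length $2\pi$, with arc length $s$ and curvature $\kappa(s)$, one associates the operator
\begin{equation}\label{eq:H}
    H_\Gamma=-\frac{\mathrm{d}^2}{\mathrm{d}s^2}+\kappa^2(s)
\end{equation}
on $2\pi$-periodic functions. We write $\lambda_\Gamma$ for its lowest eigenvalue. In their work on the Lieb--Thirring inequality, Benguria and Loss \cite{BL} proved $\lambda_\Gamma\ge\frac12$ and proposed the Ovals Conjecture, $\lambda_\Gamma\ge1$. The value $1$ is taken on a family of ovals that includes the circle.

These ovals are local minimizers by a result of Burchard and Thomas \cite{BT}, and Denzler \cite{Denzler} reduced the problem in $\R^n$ to smooth, strictly convex plane curves. Linde raised the lower bound to about $0.6085$ \cite{Linde06} and later to about $0.8246$ \cite{Linde25}. The second result rests on a lengthy total variation estimate for the anti-periodic part of the inverse of the tangent angle.

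Suragan has since obtained two stronger results. In \cite{Suragan2} he proves the full conjecture, using Denzler's existence theorem and a comparison argument for the Euler--Lagrange equation. In \cite{Suragan1} he proves $\lambda_\Gamma\ge0.9618\ldots$, and this is the simplest earlier route to Linde's bound that we know of. There, Wirtinger's inequality is applied on the arcs between points with opposite tangents and is then averaged over the tangent direction. The lengths of these arcs depend on the curve and on the direction. They are controlled by a convolution identity, H\"older's inequality and a beta integral.

The present article gives a simpler proof of Linde's bound. We keep the averaging of \cite{Suragan1}, but cut the loop at a single point and use a coordinate in which its length is exactly $\pi$, whatever the curve and the point. No unknown lengths arise, so the steps that control them disappear, and Wirtinger's inequality is the only estimate needed. Our constant is larger than Linde's and smaller than Suragan's; the contribution is the proof.

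%==========================================
\section{Result statement}
%==========================================

We shall prove:

\begin{theorem}\label{thm:main}
For every smooth, strictly convex, closed plane curve $\Gamma$ of length $2\pi$, the lowest eigenvalue of the operator \eqref{eq:H} satisfies
\[
    \lambda_\Gamma\ge\frac{11}{12}\cdot\frac{13}{14}=\frac{143}{168}=0.8511\ldots
\]
\end{theorem}

This exceeds both the analytical value $0.81$ and the numerical value $0.8246$ given in \cite{Linde25}. It also yields the main theorem of that paper in its exact form:

\begin{theorem}[{Linde \cite[Theorem 2.1]{Linde25}}]\label{thm:linde}
Put $G(\Delta)=(1+\cot\frac\Delta4)^{-2}$ and
\begin{align*}
    B_1(\tilde\nu,\Delta)&=\bigl(1+2\tilde\nu G(\Delta)\bigr)^{-2},\\
    B_2(\tilde\nu,\Delta)&=1-\Bigl(2-\sec^2\frac\Delta2\Bigr)\Bigl(1-\bigl(2+2\tilde\nu G(\Delta)-\tilde\nu\bigr)^{-2}\Bigr).
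\end{align*}
For every $\Gamma$ as in Theorem \ref{thm:main},
\begin{equation}\label{eq:linde}
    \lambda_\Gamma>\inf_{\substack{\tilde\nu\in[0,1]\\ \Delta\in(0,\frac\pi2)}}\max\bigl(B_1(\tilde\nu,\Delta),B_2(\tilde\nu,\Delta)\bigr).
\end{equation}
\end{theorem}

Section \ref{sec:prelim} fixes the notation and recalls two facts from calculus. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:proof2}, Theorem \ref{thm:linde} is deduced by evaluating $B_1$ and $B_2$ at one point.

%==========================================
\section{Preliminaries}\label{sec:prelim}
%==========================================

\subsection{Notation and closure condition}

Orient $\Gamma$ counterclockwise and write its unit tangent as $(\cos\phi(s),\sin\phi(s))$. The function $\phi:\R\to\R$ is smooth and strictly increasing, with $\phi'=\kappa$ and $\phi(s+2\pi)=\phi(s)+2\pi$. For an angle $t\in\R$ set
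\[
    \theta=\theta(s,t):=\tfrac12\phi(s)-t .
\]
Since the curve closes up, $\cos\phi$ and $\sin\phi$ integrate to zero over $\Omega:=\R/2\pi\mathbb Z$. Hence, for every $t$,
\begin{equation}\label{eq:closure}
    \int_\Omega\sin^2\theta\dd s=\frac12\int_\Omega\bigl(1-\cos(\phi-2t)\bigr)\dd s=\pi .
\end{equation}

\subsection{Two facts from calculus}

Wirtinger's inequality states that a Lipschitz function $h:[0,\pi]\to\R$ with $h(0)=h(\pi)=0$ satisfies
\begin{equation}\label{eq:wirtinger}
    \int_0^\pi\Bigl(\frac{\mathrm{d}h}{\mathrm{d}\sigma}\Bigr)^2\dd\sigma\ge\int_0^\pi h^2\dd\sigma .
\end{equation}
For the Wallis integrals $W_n:=\int_0^\pi\sin^n\theta\dd\theta$, $n\ge0$, integration by parts gives
\begin{equation}\label{eq:wallis}
    W_{n+2}=(n+1)\int_0^\pi\sin^n\theta\cos^2\theta\dd\theta,
    \quad\text{hence}\quad
    W_{n+2}=\frac{n+1}{n+2}\,W_n .
\end{equation}

%==========================================
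\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
%==========================================

\subsection{Overview and main ideas}

By \eqref{eq:closure}, the loop has length $\pi$ when it is measured with $\mathrm{d}\sigma=\sin^2\theta\dd s$. We multiply the ground state by a power of $\sin\theta$, so that it acquires a zero, and apply \eqref{eq:wirtinger} in the coordinate $\sigma$. Integration over $t$ then turns every trigonometric factor into a constant.

The ingredients have the following origins. Linde \cite{Linde06,Linde25} creates zeros by multiplying the ground state by $\sin(\phi-t)$, and the integration over $t$ is Suragan's idea \cite{Suragan1}. The half angle and the use of a cumulative mass as the coordinate in \eqref{eq:wirtinger} go back to Benguria and Loss \cite[Sections 2 and 3]{BL}; see also Read and Schulz \cite{RS}. The mass $\int\sin^2\theta\dd s$ also appears in the comparison argument of \cite{Suragan2}. What we add is the use of $\sigma$ inside the average, together with a test function for which the average is exactly a multiple of the energy.

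\subsection{Proof of Theorem \ref{thm:main}}

Let $\psi$ be a real ground state of $H_\Gamma$; it is smooth and $2\pi$-periodic. Fix $t$ and let $s_0$ be the point where $\theta=0$. On $[s_0,s_0+2\pi]$ the angle $\theta$ increases strictly from $0$ to $\pi$, so $\sin\theta$ vanishes at the ends and is positive in between. By \eqref{eq:closure},
\[
    \sigma(s):=\int_{s_0}^s\sin^2\theta(r,t)\dd r
\]
maps this interval bijectively onto $[0,\pi]$, with a smooth inverse in the interior. The function $h:=\psi\sin^6\theta$ vanishes at $\sigma=0$ and $\sigma=\pi$. Since $\partial_s\theta=\kappa/2$, it has the bounded derivative
\[
    \frac{\mathrm{d}h}{\mathrm{d}\sigma}=\sin^3\theta\,\bigl(\psi'\sin\theta+3\kappa\psi\cos\theta\bigr).
\]
Written in the variable $s$, inequality \eqref{eq:wirtinger} therefore reads
\begin{equation}\label{eq:key}
    \int_\Omega\sin^8\theta\,\bigl(\psi'\sin\theta+3\kappa\psi\cos\theta\bigr)^2\dd s
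    \ge\int_\Omega\psi^2\sin^{14}\theta\dd s .
\end{equation}
Here we may integrate over $\Omega$ because both integrands are $\pi$-periodic in $\theta$, and hence $2\pi$-periodic in $s$.

Now expand the square and integrate \eqref{eq:key} over $t\in[0,\pi]$. For fixed $s$, the angle $\theta$ runs through an interval of length $\pi$. Thus $\psi'^2$, $\kappa\psi\psi'$ and $\kappa^2\psi^2$ receive the coefficients
\[
    W_{10},\qquad
    6\int_0^\pi\sin^9\theta\cos\theta\dd\theta=0,\qquad
    9\int_0^\pi\sin^8\theta\cos^2\theta\dd\theta=W_{10},
\]
respectively, the last one by \eqref{eq:wallis}. On the right, $\psi^2$ receives the coefficient $W_{14}$. Consequently
\[
    \lambda_\Gamma=\frac{\int_\Omega(\psi'^2+\kappa^2\psi^2)\dd s}{\int_\Omega\psi^2\dd s}
    \ge\frac{W_{14}}{W_{10}}=\frac{11}{12}\cdot\frac{13}{14},
\]
which proves Theorem \ref{thm:main}. \qed

\medskip
\noindent\emph{Remark on the exponent.} With $h=\psi|\sin\theta|^p$ and $p\ge2$, the same computation gives
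\[
    \int_\Omega\Bigl(\psi'^2+\frac{p^2}{8p-12}\,\kappa^2\psi^2\Bigr)\dd s
    \ge\frac{2p-1}{2p}\cdot\frac{2p+1}{2p+2}\int_\Omega\psi^2\dd s .
\]
The constant on the right increases with $p$, and the coefficient of $\kappa^2\psi^2$ is at most one precisely for $2\le p\le6$. This explains the choice $p=6$.

%==========================================
\section{Proof of Theorem \ref{thm:linde}}\label{sec:proof2}
%==========================================

Take $\tilde\nu=\frac45$ and $\Delta=2\arctan\frac34\in(0,\frac\pi2)$. Then $\sec^2\frac\Delta2=\frac{25}{16}$ and $\cot\frac\Delta4=3$, so that $G(\Delta)=\frac1{16}$ and
\[
    B_1=\frac{100}{121}<\frac56,\qquad
    B_2=1-\frac7{16}\Bigl(1-\frac{100}{169}\Bigr)=\frac{2221}{2704}<\frac56 .
\]
The infimum in \eqref{eq:linde} is therefore smaller than $\frac56=\frac{140}{168}$, whereas $\lambda_\Gamma\ge\frac{143}{168}$ by Theorem \ref{thm:main}. \qed

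\end{document}
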